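\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\be}{\bar\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\hp}{\hat\psi}
\newcommand{\hs}{\hat\sigma}
\newcommand{\cs}{\check\sigma}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\title{Validity for positive times of the kinetic relation of the
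Allen-Cahn model for phase interfaces in solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Allen-Cahn equation coupled to linear elasticity, with
interface energy of order $\lambda^{1/2}$ and interface width of order
$(\mu\lambda)^{1/2}$. Alber derived a second order expansion of the
interface speed and showed that at the initial time its remainder is at
most $C\mu|\ln\mu|^3$ in $L^2$, uniformly in $\lambda$. We prove that
for prepared data the remainder is at most $C\mu$ at every point, for as
long as the interface stays regular on the length scale $\lambda^{1/2}$.
The constant depends neither on $\lambda$ nor on the elapsed time. We
bound the time of regularity from below and obtain convergence to the
sharp interface model. We also show that the position of the interface,
unlike its speed, is in general not approximated to order $\mu^{1/2}$
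uniformly in $\lambda$ on any fixed time interval.
\end{abstract}

\noindent{\em Key words:} Allen-Cahn model for solids, kinetic relation,
sharp interface limit, small interface energy, model error

\section{Introduction}

In this paper we justify the kinetic relation of the Allen-Cahn model for
elastic solids along the evolution. In a smooth bounded domain
$\Omega\subset\R^3$ the displacement $u$, the stress $T$ and the order
parameter $S$ satisfy
\begin{gather}
-\dv T={\sf b},\qquad T=D\big(\ve(\nabla u)-\be S\big),\label{el}\\
\pa_tS=-\frac{c}{(\mu\lambda)^{1/2}}\Big(-\be:T+\mu^{-1/2}\hp'(S)
 -\mu^{1/2}\lambda\Delta S\Big),\label{ac}\\
u={\sf U},\quad\pa_\nu S=0\quad\text{on }\pa\Omega,\qquad S(0)={\sf S}.
\label{bc}
\end{gather}
Here $\ve(\cdot)$ is the symmetric part, $D$ is a constant, symmetric,
positive definite elasticity tensor, $\be$ is a constant symmetric matrix,
and $c>0$. The potential $\hp\in C^\infty(\R)$ is positive on $(0,1)$ and
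has nondegenerate minima $\hp(0)=\hp(1)=0$. The data ${\sf b},{\sf U}$ are
smooth, with all derivatives bounded for $t\ge0$. We assume
$0<\lambda\le1$ and use the parameters of \cite{A1},
\[
E=\lambda^{1/2},\qquad F=\mu^{1/2},\qquad B=EF,
\]
which measure the interface energy, the model error and the interface
width.

Alber \cite{A1} found that the normal speed of the central level set of
$S$ has the form
\begin{equation}\label{kin}
s_{\rm AC}=s_0+\mu^{1/2}s_1+\text{remainder},
\end{equation}
where $s_0$ is the speed of the sharp interface model. His Theorem~2.8
bounds the $L^2$--norm of the remainder by $C\mu|\ln\mu|^3$, uniformly in
$\lambda$. It does so at the instant at which the solution is started from
an asymptotic solution. It assumes a symmetric potential, Neumann data
taken from the asymptotic solution, and a smooth solution of a nonlocal
evolution problem. In \cite[Theorem~5.2]{A2} the relation \eqref{kin} is
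stated pointwise and at all times, with a uniform remainder $o(\mu^{1/2})$,
but it is emphasized there that this rests on formal asymptotics.

We prove this statement for prepared data, with the remainder $O(\mu)$
(Theorem~\ref{T1}). The boundary conditions are \eqref{bc}, the potential
need not be symmetric, and no solution of a limit problem is assumed. The
estimate holds as long as the level set has curvature $O(1/E)$, does not
come close to itself on the scale $E$, and stays within distance $O(E)$ of
some surface of bounded curvature in the interior of $\Omega$. For a smooth
initial surface this is the case at least up to a time of order
$E\ln(2+1/(E+F))$. For fixed $\lambda$ and small $\mu$ it is the case on
every compact interval on which the sharp interface model has a smooth
solution (Theorem~\ref{T2} and Corollary~\ref{C1}).

One would like to conclude that the diffuse interface stays within distance
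$O(\mu^{1/2})$ of a smooth sharp interface on a fixed time interval,
uniformly in $\lambda$. This is false whenever the elastic energy of a flat
interface depends on its orientation: the best constant can grow
exponentially in $t/E$ (Theorem~\ref{T3}).

The results are stated in Section~\ref{S2}. Section~\ref{S3} treats the
elasticity equations, in norms which are insensitive to the ratio $1/E$ of
the two large length scales. In Section~\ref{S4} we attach an asymptotic
solution to an arbitrary moving surface. In Section~\ref{S5} we take for
this surface the level set of the exact solution. The difference of the two
solutions then vanishes on the surface and relaxes quickly, so that errors
do not accumulate in time. Section~\ref{S6} contains the proofs of the
results on the position.

The sharp interface limit of models of this type was derived formally in
\cite{FG}. The inner profiles and the coefficients which we use are those
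of \cite{A1}. Rigorous proofs of such limits usually combine an expansion
around a given limit solution with a spectral estimate; see \cite{MS,Ch}
for the scalar equation, \cite{AS} for the Cahn-Hilliard equation with
elasticity, and \cite{AFLM} for recent work on fluids. Here this method
would produce constants growing like $e^{Ct/E}$. The idea of expanding
around the level set of the solution itself, and of gaining regularity from
the reduced equation for this surface, is taken from Wang and Wei \cite{WW}
and from Nguyen and Wang \cite{NW}. These papers treat the scalar equation,
which has one small parameter and no nonlocal term. The mechanism behind
Theorem~\ref{T3}, the instability of coherent interfaces under fine
corrugation, is known in mechanics; see for example \cite{GT}.

\section{The kinetic relation}\label{S2}

\subsection{Notations}

An \emph{interface} is a closed $C^2$--surface $\Gamma\subset\Omega$
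together with a locally constant function
$\hat S:\Omega\setminus\Gamma\to\{0,1\}$ which jumps across $\Gamma$. The
signed distance $d$ is positive where $\hat S=1$, and $n=\nabla d$. Near
$\Gamma$ we write $x=\eta+\xi n(\eta)$ with $\eta\in\Gamma$ and $\xi=d$. The
\emph{reach} is the largest $r$ for which these are coordinates on
$\{|d|<r\}$. With the principal curvatures $\kappa_i$ we set
$\kappa=\kappa_1+\kappa_2=-\Delta d|_\Gamma$ and
$\kappa'=\kappa_1^2+\kappa_2^2$. The one-sided limits of $v$ on $\Gamma$ are
$v^\pm$, and $[v]=v^+-v^-$, $\av v=\frac12(v^++v^-)$. Functions on $\Gamma$
are extended constantly along the normals.

For a matrix field $G$ let $\G G=\nabla v$, where $v\in H_0^1$ solves
$\dv(D\ve(\nabla v)-G)=0$. Then \eqref{el} with $u={\sf U}$ on $\pa\Omega$
gives
\[
\be:T=\sigma^e-\A S,\qquad
\A w=\be:D\big(\be w-\ve(\G(D\be w))\big),
\]
where the smooth function $\sigma^e$ is the value of $\be:T$ for $S=0$. The
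operator $\A$ is bounded and symmetric on $L^2$. In the interior of $\Omega$
it agrees, up to a smooth kernel, with the Fourier multiplier
\[
\beta(k)=\min_{\omega\in\R^3}\,
(\be-\ve(\omega\otimes k)):D(\be-\ve(\omega\otimes k)),\qquad k\ne0 .
\]
For piecewise H\"older continuous $w$, the continuity of displacement and
traction yields (compare \cite[Section~2.5]{A1})
\begin{equation}\label{jump}
[\A w]=\beta(n)[w].
\end{equation}
To an interface we associate
\[
\hs=\sigma^e-\A\hat S,\qquad z_1=\hs/\hp''(\hat S),\qquad \cs=-\A z_1 .
\]
Thus $\hs=\be:\hat T$ and $\cs=\be:\check T$, with the stresses from the two
transmission problems in \cite[Section~2.2]{A1}.

\subsection{The coefficients}

Let $S_0(\zeta)$ be the solution of $S_0'=\sqrt{2\hp(S_0)}$ which increases
from $0$ to $1$ and is centered so that $\int\zeta S_0'\,d\zeta=0$. Put
\[
\theta_0=S_0(0),\qquad c_1=\int(S_0')^2d\zeta,\qquad
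\cH=-\pa_\zeta^2+\hp''(S_0).
\]
For a symmetric potential $\theta_0=\frac12$.

Suppose that $f$ approaches affine functions $f_\pm$ at $\pm\infty$,
exponentially with all derivatives, and that $\int fS_0'\,d\zeta=0$. Then
$\cH v=f$, $v(0)=0$ has exactly one solution of at most linear growth. It
approaches $f_-/\hp''(0)$ and $f_+/\hp''(1)$ in the same sense. This follows
from the Fredholm alternative after subtraction of the asymptotes, as in
\cite[Section~4.3]{A1}. In particular $S_1(\eta,\zeta)$ is defined by
\begin{equation}\label{S1eq}
\cH S_1=\sigma_0+w_0S_0',\quad S_1(\eta,0)=0,\qquad
\sigma_0=\hs^-+[\hs]S_0,\quad w_0=-\av\hs/c_1 .
\end{equation}
The coefficients in \eqref{kin} are the following functions on $\Gamma$,
with all integrals taken over $\zeta\in\R$:
\begin{align}
s_0&=c\,(w_0+E\kappa),\notag\\
s_1&=\frac c{c_1}\Big(-\av\cs+[\hs]\Big(\av{z_1}-\int S_1S_0'\Big)
 -w_0\int S_1'S_0'+\frac12\int\hp'''(S_0)S_1^2S_0'\notag\\
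&\hspace{4em}-E[\pa_n\hs]\int S_0(1-S_0)+E^2\kappa'\int\zeta(S_0')^2\Big).
\label{s1}
\end{align}
For a symmetric potential the last term vanishes, and these are the
coefficients of \cite[Theorem~2.3]{A1}. We write $s_j[\Gamma]$ when the
surface has to be named.

\subsection{The main results}

\begin{defi}
Let $K\ge1$. An interface $\Gamma$ is \emph{$K$--regular} if
\begin{itemize}
\item[(i)] its reach is at least $E/K$, and
$\dist(\Gamma,\pa\Omega)\ge1/K$;
\item[(ii)] there is an interface $\Sigma$, whose reach and distance from
$\pa\Omega$ are at least $1/K$, such that the functions $\hat S$ of $\Gamma$
and of $\Sigma$ agree at all points with $\dist(x,\Sigma)>KE$.
\end{itemize}
\end{defi}

The geometric hypothesis of \cite[Theorem~6.2]{A1} corresponds to the case
$\Gamma=\Sigma$. The definition also admits corrugations with wavelength and
amplitude of order $E$.

In \eqref{Sstar} we attach to $\Gamma$ an asymptotic solution $S_*[\Gamma]$
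with level set $\{S_*=\theta_0\}=\Gamma$. In the transition layer it has the
expansion $S_0+FS_1+F^2S_2+\dots$ in the variable $\zeta=d/B$.

\begin{defi}
Initial data are \emph{$K$--prepared} if
${\sf S}=S_*[\Gamma_0]+F^3\phi_0$, where
\begin{itemize}
\item[(i)] $\Gamma_0$ is $K$--regular, and the local graph representations
of $E^{-1}\Gamma_0$ have $C^{50}$--norm at most $K$;
\item[(ii)] $\phi_0=0$ on $\Gamma_0$, $\|\phi_0(B\,\cdot)\|_{C^{50}}\le K$,
and $\int\phi_0^2\le K^2Er^2$ over every ball of radius $r\ge E$.
\end{itemize}
\end{defi}

Every smooth interface carries such data, for instance with $\phi_0=0$. No
attempt has been made to lower the number $50$. Below, constants depend only
on $K,\Omega,D,\be,c,\hp$ and on bounds for derivatives of
${\sf b},{\sf U}$. We write $\Gamma(t)=\{x\mid S(t,x)=\theta_0\}$, with
$\hat S=1$ where $S>\theta_0$, and $s_{\rm AC}$ is the normal speed of
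$\Gamma(t)$.

\begin{theo}\label{T1}
For every $K$ there are $\mu_0,C>0$ with the following property. Let
$0<\mu\le\mu_0$, $0<\lambda\le1$, $t_2\ge0$, and let $S$ be the solution of
\eqref{el}--\eqref{bc} with $K$--prepared data. Suppose that $\Gamma(t)$ is
$K$--regular at all times $t\le t_2$ at which the solution exists. Then the
solution exists beyond $t_2$, $\nabla S\neq0$ on $\Gamma(t)$, and
\begin{equation}\label{main}
\sup_{0\le t\le t_2}\ \max_{\Gamma(t)}\,
\big|s_{\rm AC}-s_0[\Gamma(t)]-\mu^{1/2}s_1[\Gamma(t)]\big|\le C\mu .
\end{equation}
\end{theo}

The order $\mu$ is optimal for this class of data. Indeed, add to ${\sf S}$
a term $aF^3\zeta^2$, cut off at $|\zeta|=1$. By \eqref{ac} this changes the
initial speed by $-2ac\mu/S_0'(0)+o(\mu)$. The same computation shows that
\eqref{main} cannot hold at $t=0$ without some preparation. Our data have
the same inner expansion as those of \cite{A1} through the term $\mu S_2$,
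but they are not identical with them.

\begin{theo}\label{T2}
Let $\Sigma(t)$, $0\le t\le t_2$, be a smooth family of interfaces whose
reach and distance from $\pa\Omega$ are at least $2/K$. Assume that the
surfaces and their normal speeds $s_\Sigma$ are bounded by $K$ in $C^{50}$,
and set $\varrho=\sup|s_\Sigma-s_0[\Sigma]|$. There is a constant $C$,
independent of $\mu,\lambda,t_2$, such that the following holds for
$K$--prepared data with $\Gamma_0=\Sigma(0)$. If $t\le t_2$ and
$(F+\varrho)e^{Ct/E}\le1/C$, then the level set is $K$--regular and
\eqref{main} holds up to the time $t$, and the Hausdorff distance satisfies
\begin{equation}\label{pos}
\dist(\Gamma(t),\Sigma(t))\le CE(F+\varrho)e^{Ct/E}.
\end{equation}
\end{theo}

\begin{coro}\label{C1}
Let $\Gamma_0$ be a smooth interface, let $K$ be sufficiently large, and
consider $K$--prepared data with level set $\Gamma_0$.

(i) There is $c_0>0$ such that for all $\mu\le\mu_0$ and $\lambda\le1$ the
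estimate \eqref{main} holds with $t_2=c_0E\ln\big(2+\frac1{E+F}\big)$.

(ii) Fix $\lambda$, and let $\Sigma(t)$, $0\le t\le t_2$, be a smooth
solution of the sharp interface problem $s_\Sigma=s_0[\Sigma]$,
$\Sigma(0)=\Gamma_0$. For small $\mu$, \eqref{main} holds on $[0,t_2]$, and
$\dist(\Gamma(t),\Sigma(t))=O(\mu^{1/2})$.
\end{coro}

The exponential factor in \eqref{pos} cannot be avoided.

\begin{theo}\label{T3}
Suppose that $\beta$ is not constant, and let $\Sigma$ be any smooth
interface. There are $\gamma>0$ and time independent data
${\sf b}_\lambda,{\sf U}_\lambda$, bounded in every $C^k$ uniformly in
$\lambda$, such that $\Sigma$ is a stationary solution of the sharp
interface problem, while the solutions with prepared data and
$\Gamma_0=\Sigma$ satisfy
\[
\liminf_{\mu\to0}\ \mu^{-1/2}\dist(\Gamma(t),\Sigma)\ge e^{\gamma t/E}
\]
for every $t>0$ and all $\lambda\le\lambda_0(t)$.
\end{theo}

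The hypothesis holds, for example, if $\be=\ve(a\otimes m)\ne0$, since then
$\beta$ vanishes at $m$ but not identically. We do not decide whether a
uniform estimate of the position holds when $\beta$ is constant.

\subsection{Consequences for numerical simulations}

By Theorem~\ref{T1} the model error is $s_{\rm AC}-s_0=Fs_1+O(F^2)$ at every
point of a regular interface. The estimates of the numerical effort in
\cite[Section~2.4]{A1} are based on this expansion, so they apply throughout
a simulation and not only at its start. Theorem~\ref{T3} adds a warning. For
small interface energy, a small error in the speed does not guarantee a
comparably small error in the position after a time much longer than $E$.

\section{Estimates for the elasticity equations}\label{S3}

\subsection{Scaling and function spaces}

From now on $x$ and $u$ are measured in units of $E$, and $t$ in units of
$E/c$. We keep the names of all variables. The equation becomes
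\begin{equation}\label{eq}
F^2(\pa_tS-\Delta S)+\hp'(S)=F(\sigma^e-\A S)\qquad\text{in }
\Omega_E=E^{-1}\Omega .
\end{equation}
The derivatives of $\sigma^e$ of order $k$ are bounded by $CE^k$. The normal
speed is $V=s_{\rm AC}/c$, and $s_0/c=\kappa+w_0$. The function $w_1=s_1/c$
is now given by \eqref{s1} with $E=c=1$. We have to show that
\begin{equation}\label{q}
q=F(V-\kappa-w_0-Fw_1)
\end{equation}
is bounded by $CF^3$.

A $K$--regular interface now has reach at least $1/K$. Put
$\delta=1/(10K)$, $\U_r=\{|d|<r\}$ and $\zeta=d/F$. Fix a smooth function
$\chi:\R\to[0,1]$, equal to $1$ on $[-2\delta,2\delta]$ and supported in
$(-3\delta,3\delta)$. We use the following norms.
\begin{itemize}
\item $\|v\|_s$ is the $C^s$--norm, taken separately on the two sides of
$\Gamma$. A second index restricts the domain.
\item $\|\Gamma\|_s$ is the supremum of the $C^s$--norms of the graph
representations of $\Gamma$ over tangent discs of radius $\delta$.
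\item $|v|_s$ is the norm $\|\cdot\|_s$ computed in the variable $x/F$. We
write $v=O(F^j)$ if $|v|_{1/2}\le CF^j$.
\item With $\B_r(x)$ the intersection of a ball with $\Omega_E$,
\[
\|v\|_{M_\theta}=\sup_{x,\ r\ge1}r^{\theta-3/2}\|v\|_{L^2(\B_r(x))},\qquad
M=M_{1/2}\subset M'=M_{1/10}.
\]
\end{itemize}
The constant $E^{1/2}$ is bounded in $M$. So are the characteristic
functions of neighborhoods of bounded width of $\Sigma$, $\Gamma$ and
$\pa\Omega_E$.

Let $Z$ be the space of functions which, in the \emph{original} variables,
are of class $C^{1/2}$ on both sides of $\Sigma$. With their natural norms,
set
\[
X^s=\{\|v\|_s<\infty\}\cap(Z+M),\qquad Y^s=\{\|v\|_s<\infty\}\cap M .
\]
Then $X^s$ is an algebra, stable under composition with smooth functions,
and $Y^s$ is an ideal in it. The functions $\sigma^e$ and $\hat S$ are
bounded in $X^s$; for $\hat S$ this is condition (ii) of $K$--regularity.

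\subsection{Mapping properties and the outer solution}

\begin{lem}\label{L1}
Let $\Gamma$ be $K$--regular, $s>0$ not an integer, and
$\|\Gamma\|_{s+1}\le L$. The following holds with bounds independent of $E$.

(i) $\G$ and $\A$ are bounded on $M$, $M'$, $X^s$ and $Y^s$.

(ii) For $\Phi={\rm id}+g$ with $g$ supported in $\U_{3\delta}$, let
$\A_\Phi w=\big(\A(w\circ\Phi^{-1})\big)\circ\Phi$. Then
$g\mapsto\A_\Phi-\A$ is a bounded analytic map from a ball of fixed radius
in $C^{s+1}$ into the bounded operators from $X^s$ to $Y^s$.
\end{lem}

\begin{proof}
Let $\nabla v=\G G$. The Schauder estimates for transmission and Dirichlet
problems \cite{ADN,Do} give, for $0<r<r'\le1$,
\begin{equation}\label{loc}
\|\nabla v\|_{s,\B_r}\le C_{r,r'}\big(\|G\|_{s,\B_{r'}}
+\|\nabla v\|_{L^2(\B_{r'})}\big).
\end{equation}
Comparison with solutions of the homogeneous system gives, for
$r<r'\le r_0/E$ with $r_0=r_0(\Omega)$,
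\[
\int_{\B_r}|\nabla v|^2\le C\Big(\frac r{r'}\Big)^3\int_{\B_{r'}}|\nabla v|^2
+C\int_{\B_{r'}}|G|^2 .
\]
We apply Campanato's iteration \cite[Chapter~III]{Gi}, starting from the
energy estimate at the radius $r_0/E$ and stopping at the radius $1$. It
shows that $\G$ is bounded on $M$ and $M'$. The estimate \eqref{loc} for
$\Sigma$ in the original variables, together with the energy estimate, shows
that $\G$ is bounded on $Z$. These bounds control the last term in
\eqref{loc}, and (i) follows.

For (ii) we transform the weak formulation with $\Phi$. The transformed
displacement satisfies $\nabla v=\G(D\be w+a_1\nabla v+a_2w)$, and
\[
\A_\Phi w=\be:D\big(\be w-\ve(\nabla v\,(I+\nabla g)^{-1})\big).
\]
Here $a_1,a_2$ are rational functions of $\nabla g$ which vanish for
$\nabla g=0$. Multiplication by them maps $X^s$ into $Y^s$ with norm at most
$C\|g\|_{s+1}$. The Neumann series gives the assertion.
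\end{proof}

A truncated series in $F$ would leave an error in the bulk which is not
small in $M'$ as $E\to0$. We therefore solve the outer problem exactly. Put
\[
z_2=\big(\cs-\tfrac12\hp'''(\hat S)z_1^2\big)/\hp''(\hat S),\qquad
D_t=\pa_t+\chi(d)Vn\cdot\nabla .
\]

\begin{lem}\label{L2}
Let $\Gamma$ be $K$--regular with $\|\Gamma\|_{15/4}\le L$, and let $F$ be
small. There is a function $z$, bounded in $X^{11/4}$, such that
$\bar S=\hat S+Fz$ and $\bar\sigma=\sigma^e-\A\bar S$ satisfy
$\hp'(\bar S)=F\bar\sigma$. Moreover,
\begin{equation}\label{out}
\|z-z_1-Fz_2\|_{11/4}+\|\bar\sigma-\hs-F\cs\|_{11/4}\le CF^2,\qquad
\|\nabla^2z\|_{M'}\le C,
\end{equation}
where $\nabla^2z$ is taken off $\Gamma$. If $\Gamma$ moves with speed $V$,
then
\begin{equation}\label{dt}
\|D_tv\|_{Y^s}\le C(1+\|V\|_{s+1})\qquad\text{for }v=z,\hs,\cs
\text{ and }s=\tfrac12,\tfrac32 .
\end{equation}
\end{lem}

\begin{proof}
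The equation for $z$ reads
\[
\hp''(\hat S)z=\hs-F\A z-Fz^2\int_0^1(1-r)\hp'''(\hat S+rFz)\,dr .
\]
By Lemma~\ref{L1} this is a contraction on a ball of $X^{11/4}$, and
iterating it gives the first estimate in \eqref{out}. The same argument
works in $X^s$ whenever $\|\Gamma\|_{s+1}$ is bounded. For bounded functions
the map also contracts in $L^2$, so $z$ does not depend on the choice of
$\Sigma$.

Write $z=z'+z''$ with $z'\in Z$ and $z''\in M$. On a unit ball $\B$ which
meets neither $\Sigma$ nor $\Gamma$, the $L^2$--distance of $z$ from the
constants is at most $m_\B=CE^{1/2}+\|z''\|_{L^2(\B)}$. Interpolation with
the bound in $H^{5/2}$ gives $\|\nabla^2z\|_{L^2(\B)}\le Cm_\B^{1/5}$. The
mean of $m_\B^2$ over the unit balls of a covering of $\B_r$ is at most
$C/r$. By Jensen's inequality these balls contribute at most $Cr^{3-1/5}$ to
$\int_{\B_r}|\nabla^2z|^2$. The other balls contribute at most $Cr^2$. This
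proves \eqref{out}.

For $t$ near $t_0$ write $\Gamma(t)=\Psi_t(\Gamma(t_0))$ with
$\Psi_t={\rm id}+\chi(d)h_tn$, so that $\pa_t\Psi_t=\chi(d)Vn$ at $t_0$.
Then $z\circ\Psi_t$ solves the equation with $\A_{\Psi_t}$ and
$\sigma^e\circ\Psi_t$ in place of $\A$ and $\sigma^e$. The implicit function
theorem gives, at $t_0$,
\[
(\hp''(\bar S)+F\A)D_tz=D_t\sigma^e-(\pa_t\A_{\Psi_t})\bar S .
\]
By Lemma~\ref{L1} the operator on the left is invertible on $Y^s$, and the
right hand side is bounded in $Y^s$ by $C(1+\|V\|_{s+1})$. Differentiating
the definitions of $\hs$ and $\cs$ in the same way completes the proof.
\end{proof}

\subsection{Averaging in the normal direction}

Exponentially decaying functions of $\zeta$, including $S_0-1^+$, where
$1^+$ is the Heaviside function, are tacitly multiplied by
$\chi(F^{1/2}\zeta)$. The resulting errors are smaller than every power of
$F$ in all norms used below and are not displayed.

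Let $\Phi_r$ be the flow of $\chi(d)n$. For $p=S_0$, or for a smooth
exponentially decaying profile $p$, set
\[
\M_pv=\int p'(\vartheta)\,(v\circ\Phi_{-F\vartheta}-v)\,d\vartheta,\qquad
\M=\M_{S_0}.
\]
In $\U_\delta$ the map $\Phi_{-F\vartheta}$ is the shift
$\xi\mapsto\xi-F\vartheta$. Hence $\hat S+\M\hat S=S_0(\zeta)$.

\begin{lem}\label{L3}
Let $\Gamma$ be as in Lemma~\ref{L2} and let $v$ be bounded in $X^{3/2}$.
Then $\A\M_pv-\M_p\A v$ is $O(F)$ and has $M$--norm at most $CF$. For
$p=S_0$ it is $O(F^2)$. If $p$ is decaying and $b$ is a function on $\Gamma$
with $\|b\|_{3/2}\le C$, then
\begin{equation}\label{layer}
\A\big(b\,p(\zeta)\big)=\beta(n)\,b\,p(\zeta)+O(F).
\end{equation}
\end{lem}

\begin{proof}
Since $\A(v\circ\Phi_{-r})=(\A_{\Phi_r}v)\circ\Phi_{-r}$, the commutator is
\[
\int p'(\vartheta)\,\big((\A_{\Phi_{F\vartheta}}-\A)v\big)\circ
\Phi_{-F\vartheta}\,d\vartheta .
\]
By Lemma~\ref{L1}, $(\A_{\Phi_r}-\A)v=rv_1+r^2v_{2,r}$, with $v_1$ and
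$v_{2,r}$ bounded in $Y^{3/2}$. This gives the bound in $M$. It also gives
the bound $O(F)$: two points at distance $F\rho$ are mapped by
$\Phi_{-F\vartheta}$ to different sides of $\Gamma$ only for $\vartheta$ in
an interval of length at most $\rho$.

Parallel surfaces have the same normals. By \eqref{jump},
$[\A_{\Phi_r}v]=\beta(n)[v]$ is therefore independent of $r$. So $v_1$ has
no jump and is Lipschitz continuous, and
$v_1\circ\Phi_{-F\vartheta}-v_1=O(F(1+|\vartheta|))$. Since
$\int\vartheta S_0'=0$, the commutator is $O(F^2)$ for $p=S_0$.

For \eqref{layer} take $v=b\,\chi(d/2)\hat S$. Then $\M_pv=bp$ and
$\M_p(\beta(n)v)=\beta(n)bp$. By \eqref{jump} the function $\A v-\beta(n)v$
is Lipschitz continuous, so $\M_p$ maps it to $O(F)$.
\end{proof}

\section{The asymptotic solution}\label{S4}

Let $J(\zeta)=\int_{-\infty}^\zeta S_0$. Because $S_0$ is centered,
$J-\zeta^+$ decays at both ends, where $\zeta^+=\max(\zeta,0)$. Put
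\[
\sigma_1=\av\cs-[\hs]\av{z_1}+[\hs]S_1+\zeta\,\pa_n\hs^-+[\pa_n\hs]J,
\]
and define $S_2$ by $S_2(\eta,0)=0$ and
\begin{equation}\label{S2eq}
\cH S_2=\sigma_1-\tfrac12\hp'''(S_0)S_1^2+w_0S_1'+(w_1-\kappa'\zeta)S_0' .
\end{equation}
Since $\int JS_0'=\int S_0(1-S_0)$, the solvability condition is exactly
\eqref{s1}. By \eqref{jump} we have $[\hs]=-\beta$ and $[\cs]=-\beta[z_1]$,
where $\beta=\beta(n)$. It follows that $S_1$ has the asymptotes $z_1^\pm$
and $S_2$ has the asymptotes $z_2^\pm+\zeta\pa_nz_1^\pm$. Thus
\begin{align*}
P_1&=S_1-z_1^--[z_1]S_0,\\
P_2&=S_2-z_2^--[z_2]S_0-\zeta\pa_nz_1^--[\pa_nz_1]J
\end{align*}
decay exponentially. By linearity, each of them is a finite sum of products
$b(\eta)p(\zeta)$ with fixed decaying profiles $p$. For $P_1$ the
coefficients $b$ are $\hs^\pm$. For $P_2$ they are $\cs^\pm$,
$\pa_n\hs^\pm$, $\kappa'$ and products of two factors $\hs^\pm$. We define
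\begin{equation}\label{Sstar}
S_*=S_*[\Gamma]=\bar S+\M\bar S+FP_1+F^2P_2+\rho(\eta)S_0'(\zeta),
\end{equation}
where $\rho$ is determined by $S_*=\theta_0$ on $\Gamma$. This function
depends only on the surface and the data at the given time. The residue is
\[
\cR=F^2(\pa_t-\Delta)S_*+\hp'(S_*)-F\sigma_*,\qquad
\sigma_*=\sigma^e-\A S_* .
\]

\begin{lem}\label{L4}
Let $\Gamma(t)$ be a family of $K$--regular interfaces with
\begin{equation}\label{hyp}
\|\Gamma\|_{15/4}+\|V\|_{7/4}\le L,\qquad
\|\Gamma\|_{9/2}+\|V\|_{5/2}+\|\hs\|_{7/2}\le F^{-1},
\end{equation}
and let $F$ be small. Then, with $q$ from \eqref{q},
\begin{gather}
\cR=-q\,(S_0'+FS_1')+O(F^3)\qquad\text{in }\U_\delta,\label{res}\\
\|\cR\|_{M'(\Omega_E\setminus\U_\delta)}\le CF^2,\qquad
|\pa_\nu S_*|\le CF\quad\text{on }\pa\Omega_E .\label{res2}
\end{gather}
\end{lem}

\begin{proof}
\emph{Expansion of $S_*$ and $\sigma_*$.} Let $\|v\|_{5/2}\le C$. The
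function $v-[v]1^+-[\pa_nv]\xi^+$ is $C^1$ in $\xi$, and its second
derivative in $\xi$ is piecewise $C^{1/2}$. Taylor's formula and
$\int\vartheta S_0'=0$ therefore give, in $\U_\delta$,
\[
\M v=[v](S_0-1^+)+F[\pa_nv](J-\zeta^+)+O(F^2).
\]
On each side of $\Gamma$ this may be differentiated twice in $\zeta$. We
apply it to $z$ and use \eqref{out}. For $\pm\zeta>0$ we obtain
\begin{gather}
S_*=\bar S+\Lambda+O(F^3),\label{expS}\\
\Lambda=S_0-1^++F(S_1-z_1^\pm)+F^2(S_2-z_2^\pm-\zeta\pa_nz_1^\pm),\notag
\end{gather}
again with two derivatives in $\zeta$. Here we have used $\rho=O(F^3)$,
which follows by evaluating the other terms at $\zeta=0$.

By Lemma~\ref{L3} we have
$\sigma_*=\bar\sigma+\M\bar\sigma-F\beta P_1+O(F^2)$. For this, note that
$\M\sigma^e=O(F^2)$, and that $\A(\rho S_0')=O(F^{5/2})$ by
Lemma~\ref{L1}. Expanding $\M\bar\sigma$ and using the jump relations, we
find
\begin{equation}\label{expsig}
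\sigma_*=\bar\sigma+\Xi+O(F^2),\qquad
\Xi=\sigma_0-\hs^\pm+F(\sigma_1-\cs^\pm-\zeta\pa_n\hs^\pm).
\end{equation}
Both $\Lambda$ and $\Xi$ decay exponentially in $\zeta$.

\emph{Tangential derivatives.} Parametrize $\Gamma(t)$ so that its points
move normally. In the coordinates $(t,\eta,\xi)$,
\[
\pa_t-\Delta=-\pa_\xi^2+(\kappa(\xi)-V)\pa_\xi+\mathcal T,\qquad
\kappa(\xi)=\sum_i\frac{\kappa_i}{1-\xi\kappa_i}.
\]
The operator $\mathcal T$ consists of $\pa_t$ and of first and second
derivatives in $\eta$, with coefficients bounded in $C^{1/2}$. It
annihilates $S_0(\zeta)$. By Lemma~\ref{L2}, $\mathcal T(z+\M z)$ and
$\mathcal TP_1$ are $O(1)$. By \eqref{dt} and \eqref{hyp}, the coefficients
of $P_2$ satisfy $\|b\|_{5/2}+\|\pa_tb\|_{1/2}\le C/F$. The definition of
$\rho$ now shows that $\|\rho\|_{5/2}+\|\pa_t\rho\|_{1/2}\le CF$. Altogether
$F^2\mathcal TS_*=O(F^3)$.

\emph{Normal derivatives.} Off $\Gamma$ we have $\pa_\zeta\bar S=O(F^2)$,
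$\pa_\zeta^2\bar S=O(F^3)$ and $\hp'(\bar S)=F\bar\sigma$. So \eqref{expS}
and \eqref{expsig} yield
\[
\cR=-\Lambda''+F(\kappa(\xi)-V)\Lambda'+\hp'(\bar S+\Lambda)-\hp'(\bar S)
-F\Xi+O(F^3).
\]
The expressions $\Lambda',\Lambda'',\Xi$ and
$\hp'(\bar S+\Lambda)-\hp'(\bar S)$ decay exponentially. We may therefore
insert
\begin{gather*}
\bar S=1^++Fz_1^\pm+F^2(z_2^\pm+\zeta\pa_nz_1^\pm)+O(F^3(1+\zeta^2)),\\
\kappa(\xi)-V=-w_0+F(\kappa'\zeta-w_1)-q/F+O(F^2(1+\zeta^2))
\end{gather*}
at the cost of an error $O(F^3)$. Apart from the terms containing $q$, the
coefficients of $1$, $F$ and $F^2$ are
\begin{gather*}
\hp'(S_0)-S_0'',\qquad \cH S_1-w_0S_0'-\sigma_0,\\
\cH S_2+\tfrac12\hp'''(S_0)S_1^2-w_0S_1'+(\kappa'\zeta-w_1)S_0'-\sigma_1 .
\end{gather*}
They vanish by the definition of $S_0$, by \eqref{S1eq} and by
\eqref{S2eq}. As $q=O(F)$, this proves \eqref{res}. Since $\cR$ is
continuous, the H\"older bound also holds across $\Gamma$.

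\emph{The outer region.} Outside $\U_\delta$ we have
$S_*=\hat S+F(z+\M z)$, whence
\[
\cR=F^3(\pa_t-\Delta)(z+\M z)+\hp'(\bar S+F\M z)-\hp'(\bar S)
+F\A(S_*-\bar S).
\]
The first term has $M'$--norm at most $CF^3$ by Lemma~\ref{L2}. In this
region $\M z$ and $\M\A\bar S$ are $O(F)$, and they are supported in
$\U_{3\delta}$. By Lemmas~\ref{L1} and~\ref{L3},
$\|\A(S_*-\bar S)-\M\A\bar S\|_M\le CF$. Finally
$\pa_\nu S_*=F\pa_\nu z$. This proves \eqref{res2}.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S5}

\subsection{The linear problem for a flat interface}

We use the parabolic Schauder estimates in the form in which coefficients
and right hand side are H\"older continuous in space and only bounded in
time \cite{KP}. In this form they bound the spatial $C^{s+2}$--norm of the
solution by the spatial $C^s$--norm of the right hand side, the supremum of
the solution and the $C^{s+2}$--norm of the initial value.

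\begin{lem}\label{L5}
Let $\phi(\tau,y,\zeta)$, $f(\tau,y,\zeta)$ and $q(\tau,y)$, with
$0\le\tau\le\tau_1$, $y\in\R^2$, $\zeta\in\R$, be bounded in the spatial
norms $C^{5/2}$, $C^{1/2}$ and $C^{1/2}$, respectively. Suppose that
\[
(\pa_\tau-\Delta_y+\cH)\phi=f+qS_0',\qquad\phi|_{\zeta=0}=0 .
\]
Then, with $C$ independent of $\tau_1$,
\[
\sup_\tau\big(\|\phi\|_{C^{5/2}}+\|q\|_{C^{1/2}}\big)
\le C\big(\|\phi(0)\|_{C^{5/2}}+\sup_\tau\|f\|_{C^{1/2}}\big).
\]
\end{lem}

\begin{proof}
Let $\Pi v=c_1^{-1}\int vS_0'\,d\zeta$ and $v^\perp=v-(\Pi v)S_0'$. Then
$(\pa_\tau-\Delta_y+\cH)\phi^\perp=f^\perp$. The operator $\cH$ has the
simple eigenvalue $0$ with eigenfunction $S_0'$, and the rest of its
spectrum is positive and bounded away from $0$. So $e^{-\tau\cH}$ decays
exponentially in the supremum norm on the kernel of $\Pi$
\cite[Section~5.4]{He}. It commutes with the contraction
$e^{\tau\Delta_y}$. Duhamel's formula thus bounds $\sup|\phi^\perp|$ by the
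right hand side of the assertion. The Schauder estimate then bounds
$\phi^\perp$ in $C^{5/2}$ and $\pa_\tau\phi^\perp$ in $C^{1/2}$. It remains
to observe that
\[
\Pi\phi=-\phi^\perp|_{\zeta=0}/S_0'(0),\qquad
q=(\pa_\tau-\Delta_y)\Pi\phi-\Pi f .\qedhere
\]
\end{proof}

\subsection{The continuity argument}

The operator $\A$ is bounded on $C^{1/2}(\overline{\Omega_E})$. Hence
\eqref{eq} has a unique local solution, which continues as long as its
$C^{1/2}$--norm is bounded. Let $S_*=S_*[\Gamma(t)]$ be attached to the
level set of this solution. Then $\phi=S-S_*$ vanishes on $\Gamma(t)$ and
satisfies
\begin{equation}\label{phi}
F^2(\pa_t-\Delta)\phi+\hp'(S)-\hp'(S_*)+F\A\phi=-\cR .
\end{equation}
Suppose that on an interval $[0,t_1]\subset[0,t_2]$ we have
$\nabla S\ne0$ on $\Gamma$ and
\begin{equation}\label{boot}
\|\Gamma\|_{15/4}+\|V\|_{7/4}\le2L,\qquad\|\phi\|_\infty\le F^{1/10},\qquad
\|\nabla u\|_\infty\le F^{-1}.
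\end{equation}
We show that $|q|\le CF^3$, and that \eqref{boot} holds with strict
inequalities if first $L$ is chosen large and then $F$ small. Constants $C$
may depend on $L$, constants $C_K$ do not. Neither depends on $E$ or $t_1$.

\paragraph{(I) Rough bounds.}
In the variables $x/F$, $t/F^2$, the function $S$ is a bounded solution of
the heat equation with Neumann condition and bounded right hand side. So
$|S|_{1/2}\le C$. The function $F\nabla u$ is bounded. We apply \eqref{loc}
and the interior parabolic estimates alternately in these variables and
obtain $|S|_{45}\le C$ on $\U_{6\delta}$.

Since $|S-S_0(\zeta)|\le CF^{1/10}$ on $\U_\delta$, interpolation gives
\begin{equation}\label{close}
|S-S_0(\zeta)|_{1,\U_\delta}+|\phi|_{1/2,\U_\delta}\le CF^{1/20}.
\end{equation}
Therefore $F|\nabla S|$ has a positive lower bound wherever $S$ is close to
$\theta_0$. We use the implicit function theorem, the formula
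$V=-\pa_tS/|\nabla S|$, and \eqref{loc} in the variable $x/F$. For $k\le42$
they give
\[
\|\Gamma\|_k\le CF^{1-k},\qquad\|V\|_k\le CF^{-1-k},\qquad
\|\hs\|_k+\|\cs\|_k\le CF^{-k},
\]
and hence
\begin{equation}\label{qhigh}
\|q/F\|_{40}\le CF^{-41}.
\end{equation}
Interpolate the bounds for $k=40$ with the bounds for $\|\Gamma\|_{15/4}$,
$\|V\|_{7/4}$ and $\|\hs\|_{11/4}$. The result is
\[
\|\Gamma\|_{9/2}+\|V\|_{5/2}+\|\hs\|_{7/2}\le CF^{-9/10}.
\]
So Lemma~\ref{L4} applies.

\paragraph{(II) The estimate near the interface.}
Set
\[
\N(r)=\sup_{t\le t_1}\big(|\phi|_{5/2,\U_r}+|q|_{1/2}\big),\qquad
m=\sup_{t\le t_1}\|\phi\|_{M'} .
\]
By (I), $\N(\delta)\le C$. By \eqref{res}, equation \eqref{phi} has in
$\U_\delta$ the form
\[
F^2(\pa_t-\Delta)\phi+\hp''(S_0)\phi=qS_0'+f,
\]
where
\[
f=-\big(\hp'(S)-\hp'(S_*)-\hp''(S_0)\phi\big)-F\A\phi+FqS_1'+O(F^3).
\]
Fix $\delta/2\le r<r'<r''\le\delta$. Lemma~\ref{L1} and \eqref{loc} give
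\[
|\A\phi|_{1/2,\U_{r'}}\le CF^{-1/2}|\phi|_{1/2,\U_{r''}}+Cm .
\]
Together with \eqref{close} this shows
\[
|f|_{1/2,\U_{r'}}\le CF^3+CFm+CF^{1/20}\N(r'').
\]

We localize around a point $(t_0,x_0)$ with $x_0\in\U_r$, on the length
scale $\ell=F^{1/2}$ and the time scale $F$.

Suppose first that $|d(t_0,x_0)|\le\ell$. For $|t-t_0|\le F$, write
$\Gamma(t)$ near $x_0$ as a graph over the tangent plane of $\Gamma(t_0)$ at
the point nearest to $x_0$. As coordinates take the base point of $\eta$ in
this plane and $\xi$. They are bounded in $C^{5/2}$. Within distance $C\ell$
of $x_0$, the second order coefficients of $\pa_t-\Delta$ differ from the
Euclidean ones by $O(\ell)$, and the first order coefficients are bounded in
$C^{1/2}$. Multiply $\phi$ by a product of cut-off functions in the
tangential variables, in $\xi$ and in $t$. Multiply $q$ by the tangential
and the time cut-off only. After division of the space variables by $F$ and
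of time by $F^2$, we obtain the equation of Lemma~\ref{L5} on
$0\le t\le t_0$. The new terms on the right hand side are at most
\[
C(\ell+F/\ell+F)\,\N(r')\le CF^{1/2}\N(r').
\]
This includes the error caused by the cut-off in $\xi$ in the term $qS_0'$,
which is exponentially small. The initial value is at most $CF^3$ in
$C^{5/2}$.

If $|d(t_0,x_0)|\ge\ell$, we cut off in the ball of radius $\ell/4$. There
$S_0'$ and $\hp''(S_0)-\hp''(\hat S)$ are exponentially small. We use the
Schauder estimate for the heat operator plus a positive constant instead of
Lemma~\ref{L5}.

Taking the supremum over $(t_0,x_0)$, we arrive at
\[
\N(r)\le CF^3+CFm+CF^{1/20}\N(r'').
\]
Sixty applications with fixed radii between $\delta/2$ and $\delta$ yield
\begin{equation}\label{near}
\N(\delta/2)\le CF^3+CFm .
\end{equation}

\paragraph{(III) The estimate in the bulk.}
Let $\omega=e^{-|x-x_0|/r}$ with $r\ge1$. Then $|\nabla\omega|\le\omega$ and
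$\int v^2\omega\le Cr^{14/5}\|v\|_{M'}^2$. We multiply \eqref{phi} by
$\phi\omega$ and integrate.

Outside $\U_{\delta/2}$, the functions $S$ and $S_*$ are close to the same
minimum of $\hp$. So there $(\hp'(S)-\hp'(S_*))\phi\ge2a\phi^2$ with a fixed
$a>0$. Inside we use $|\phi|\le\N(\delta/2)$. Lemma~\ref{L4} gives
$\|\cR\|_{M'}\le C(F^2+\N(\delta/2))$, and Lemma~\ref{L1} gives
$\|F\A\phi\|_{M'}\le CFm$. By \eqref{res2} and the trace inequality, the
boundary term is at most
\[
CF^3\int_{\dist(x,\pa\Omega_E)<1}(|\phi|+|\nabla\phi|)\,\omega
\le\frac{F^2}4\int(\phi^2+|\nabla\phi|^2)\,\omega+CF^4r^2 .
\]
For small $F$ we conclude that
\[
F^2\frac d{dt}\int\phi^2\omega+a\int\phi^2\omega
\le Cr^{14/5}\big(F^2+\N(\delta/2)+Fm\big)^2 .
\]
Since $\|\phi(0)\|_{M'}\le KF^3$, integration in time gives
$m\le C(F^2+\N(\delta/2)+Fm)$. Combining this with \eqref{near} we obtain
\begin{equation}\label{key}
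m\le CF^2,\qquad\N(\delta/2)\le CF^3 .
\end{equation}
In particular $|q|\le CF^3$, which is \eqref{main} on $[0,t_1]$.

\paragraph{(IV) The last two bounds in \eqref{boot}.}
Let $A=\|\phi\|_\infty$. Since $|\phi|_{1/2}\le C$, we have $|\phi|\ge A/2$
on a ball of radius $FA^2/C$. So \eqref{key} gives $F^3A^8\le CF^4$, that is
$A\le CF^{1/8}$. Next, $\bar S$ is bounded in $X^{1/2}$, while
$\|S-\bar S\|_{M'}\le C$ and $\|S-\bar S\|_{1/2}\le CF^{-1/2}$. By
Lemma~\ref{L1} and \eqref{loc}, $\|\nabla u\|_\infty\le CF^{-1/2}$. Both
bounds are strictly better than \eqref{boot}.

\paragraph{(V) The regularity of the level set.}
Interpolation between \eqref{key} and \eqref{qhigh} gives
$\|q/F\|_{7/4}\le CF^{19/160}$. Also $\|w_1\|_{7/4}\le C$. Hence, for small
$F$,
\begin{equation}\label{mcf}
V=\kappa+w,\qquad\|w-w_0\|_{7/4}\le1 .
\end{equation}
The bound on the reach gives $\|\Gamma\|_2\le C_K$. By Lemma~\ref{L1},
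$\|w_0\|_{3/4}\le C_K$, and so $|V|\le C_K$. Surfaces of reach at least
$1/K$ which are close to each other have nearby normals. Thus, on time
intervals of a length depending only on $K$, the surface is locally a graph
$h$ of bounded slope over a fixed plane. This graph satisfies
\[
\pa_th=\Big(\delta_{ij}-\frac{\pa_ih\,\pa_jh}{1+|\nabla h|^2}\Big)\pa_{ij}h
+\sqrt{1+|\nabla h|^2}\;w .
\]
The interior Schauder estimate gives $\|\Gamma\|_{11/4}\le C_K$. If the time
interval reaches $t=0$, we use the bound on $\Gamma_0$ here. Now
Lemma~\ref{L1} gives $\|w_0\|_{7/4}\le C_K$. A second application of the
Schauder estimate, together with \eqref{mcf}, gives
\[
\|\Gamma\|_{15/4}+\|V\|_{7/4}\le C_K .
\]
We choose $L\ge C_K$.

\paragraph{(VI) The initial time.}
At $t=0$ the last two bounds in \eqref{boot} hold strictly, as in (IV). To
estimate $V(0)$, apply Lemma~\ref{L4} to the constant family
$\Gamma(t)=\Gamma_0$. For this family $\pa_tS_*=0$ on $\Gamma_0$. Since
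$|F\A(F^3\phi_0)|\le CF^{7/2}$, equation \eqref{eq} gives on $\Gamma_0$
\[
F^2\pa_tS=-F(\kappa+w_0+Fw_1)(S_0'+FS_1')+O(F^3).
\]
Moreover $F|\nabla S|=S_0'+FS_1'+O(F^2)$ there. So $|q(0)|\le CF^3$. The
interpolation in (V) now gives $\|V(0)\|_{7/4}\le C_K$, and we enlarge $L$
accordingly.

The quantities in \eqref{boot} are continuous in time. By (I), the solution
cannot blow up and $\nabla S$ cannot degenerate on the level set while
\eqref{boot} holds. Hence \eqref{boot}, and with it \eqref{key}, holds on
all of $[0,t_2]$. The solution and its nondegenerate level set continue
beyond $t_2$. This proves Theorem~\ref{T1}.\qed

\section{Proof of Theorems~\ref{T2} and~\ref{T3}}\label{S6}

\subsection{The upper bound for the distance}

\begin{proof}[Proof of Theorem~\ref{T2}]
We stay in the scaled variables. There is $\delta_1=\delta_1(K)>0$ such that
every normal graph $h$ over $\Sigma(t)$ with $\|h\|_2\le\delta_1$ is
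$K$--regular. Consider a time interval starting at $0$ on which $\Gamma(t)$
is such a graph. By Section~\ref{S5} we have there $\|h\|_{11/4}\le C$,
$\|V\|_{7/4}\le C$ and $|V-\kappa-w_0|\le CF$.

Lemma~\ref{L1}(ii), applied to $\Sigma(t)$ with $g=\chi(d)hn$ and
$s=\frac12$, shows that the values of $w_0$ at corresponding points of
$\Gamma$ and $\Sigma$ differ by at most $C\|h\|_{3/2}$. We subtract the
equations for the two speeds and obtain
\[
\pa_th-a^{ij}\nabla_i\nabla_jh=f,\qquad
\|f\|_\infty\le C(\|h\|_{3/2}+F+\varrho),\qquad h(0)=0 .
\]
The coefficients are uniformly elliptic and Lipschitz continuous in space
and time. The estimates for the fundamental solution
\cite[Chapter~IV]{LSU} give, for $0\le t-t_0\le1$,
\[
\|h(t)\|_{3/2}\le C\|h(t_0)\|_{3/2}
+C(t-t_0)^{1/4}\sup_{[t_0,t]}\|f\|_\infty .
\]
On steps of a fixed small length the term $\|h\|_{3/2}$ in $f$ is absorbed.
Iteration yields
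\begin{equation}\label{h}
\|h(t)\|_{3/2}\le C(F+\varrho)e^{Ct}.
\end{equation}
By interpolation, $\|h\|_2\le C\|h\|_{3/2}^{3/5}<\delta_1$ as long as the
right hand side of \eqref{h} is sufficiently small. By Theorem~\ref{T1} the
interval can then be extended. In the original variables \eqref{h} implies
\eqref{pos}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
Part (ii) is the case $\varrho=0$ of Theorem~\ref{T2}. For (i) we take, in
the original variables,
\[
\Sigma(t)=\{\eta+t\,s_0[\Gamma_0](\eta)\,n(\eta)\mid\eta\in\Gamma_0\}.
\]
For small $c_0$ this family satisfies the assumptions of Theorem~\ref{T2} on
$[0,t_2]$, uniformly in $\lambda$. Lemma~\ref{L1}(ii) with $E=1$ shows that
$\varrho\le Ct_2$. If $Cc_0\le\frac14$, then
\[
(F+\varrho)e^{Ct_2/E}\le F\big(2+\tfrac1F\big)^{1/4}
+Cc_0E\big(2+\tfrac1E\big)^{1/4}\ln\big(2+\tfrac1E\big).
\]
This is as small as we like for small $\mu_0$ and $c_0$, uniformly in
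$E\le1$.
\end{proof}

\subsection{The lower bound for the distance}

\begin{proof}[Proof of Theorem~\ref{T3}]
We use the original variables and denote the scalar product of $L^2(\Sigma)$
by $(\cdot,\cdot)$.

\emph{The data.} Since $\be\ne0$, there is $\omega\in\R^3$ with
$e=(D\be)\omega\ne0$. For $f\in C_0^\infty(\Omega)$ the displacement
$u^e(x)=\omega\int_{-\infty}^0f(x+\vartheta e)\,d\vartheta$ satisfies
$\be:D\ve(\nabla u^e)=f$. Taking the volume force and the boundary values of
$u^e$ as data, we can therefore prescribe $\sigma^e=f$. Let $\sigma^e$ be
the image of $\av{\A\hat S}+Ec_1\kappa$ under a fixed smooth extension
operator. Then $s_0[\Sigma]=0$.

\emph{The linearized problem.} By Lemma~\ref{L1}(ii), $\av\hs$ depends
analytically on the normal displacement $h\in C^{3/2}(\Sigma)$. The first
variation of $\hat S$ is $-h\delta_\Sigma$, where $\delta_\Sigma$ is the
surface measure. So the linearization of $s_0$ is
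\[
\cL h=cE(\Delta_\Sigma+\kappa')h
-\frac c{c_1}\big(\mathcal Dh+\av{\pa_n\hs}h\big),\qquad
\mathcal Dh=\av{\A(h\delta_\Sigma)} .
\]
Up to the factor $-c/c_1$, $s_0$ is the first variation of the sum of the
potential and the interface energy. Since $\Sigma$ is a critical point,
$\cL$ is symmetric.

The symbol $\beta$ is an even rational function. By
\cite[Section~18.2]{Ho}, $\A(h\delta_\Sigma)$ is smooth up to $\Sigma$ from
both sides for smooth $h$, and $\mathcal D$ is a classical
pseudodifferential operator of order one with principal symbol
\[
p(\eta,k)=\frac1{2\pi}\,{\rm p.v.}\!\int_\R
\big(\beta(k+\vartheta n)-\beta(n)\big)\,d\vartheta,\qquad k\perp n(\eta).
\]
At some point $\eta_0$ of the closed surface $\Sigma$ the normal maximizes
$\beta$. As $\beta$ is not constant, $p(\eta_0,k_0)<0$ for some $k_0$.
Choose a real function $\Theta$ with $\nabla_\Sigma\Theta(\eta_0)=k_0$, and
an amplitude $a\not\equiv0$ supported close to $\eta_0$. For
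$h=ae^{i\alpha\Theta/E}$ we have
\[
(\cL h,h)\ge\frac cE\int_\Sigma|a|^2\Big(-\alpha^2|\nabla_\Sigma\Theta|^2
-\frac\alpha{c_1}\,p(\eta,\nabla_\Sigma\Theta)\Big)-C_\alpha .
\]
The integral is positive for a small fixed $\alpha>0$. On the other hand
$(\cL h,h)\le CE^{-1}\|h\|_{L^2}^2$ for all $h$. Hence the largest
eigenvalue of the elliptic operator $\cL$ satisfies
\[
2\gamma/E\le\gamma_E\le C/E
\]
for small $E$, with a fixed $\gamma>0$. Let $\varphi$ be a real normalized
eigenfunction. By elliptic regularity each $C^k$--norm of $\varphi$ is
bounded by a power of $1/E$.

\emph{The model error excites the unstable mode.} The eigenvalue equation
gives $-\frac c{c_1}(\mathcal D\varphi,\varphi)\ge\gamma_E-C$. So one of the
traces of $\A(\varphi\delta_\Sigma)$ has modulus at least $2$ at some point.
The derivatives of this function on both sides of $\Sigma$ are bounded by a
power of $1/E$. Hence there is a ball of radius $E^N$, with $N$ fixed and
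with closure disjoint from $\Sigma$, on which $\A(\varphi\delta_\Sigma)$ has
one sign and modulus at least $1$.

Let $f_E$ be a standard bump function on this ball, of height
$e^{-1/\sqrt E}$. All derivatives of $f_E$ are bounded uniformly in $E$.
Adding $f_E$ to $\sigma^e$ changes neither $s_0$ near $\Sigma$ nor $\cL$. In
\eqref{s1} it changes only $\av\cs$. By the symmetry of $\A$, it changes
$(s_1[\Sigma],\varphi)$ by
\[
\frac c{c_1}\int_\Omega\frac{f_E}{\hp''(\hat S)}\,
\A(\varphi\delta_\Sigma)\,dx ,
\]
which has modulus at least $E^{3N}e^{-1/\sqrt E}/C$. For one of the choices
$\sigma^e$ and $\sigma^e+f_E$ we therefore have, for small $E$,
\[
|(s_1[\Sigma],\varphi)|\ge e^{-2/\sqrt E}.
\]
We make this choice.

\emph{Conclusion.} Fix $E$ and $t$, and let $F\to0$. By the proof of
Theorem~\ref{T2}, the level set is on $[0,t]$ a normal graph $h$ over
$\Sigma$, with $\|h\|_{C^{3/2}}\le C_{E,t}F$ and $\|h\|_{C^2}\to0$. The
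terms of $s_0[\Gamma]$ which are nonlinear in $h$ are bounded by
$C_E\|h\|_{C^{3/2}}\|h\|_{C^2}=o(F)$. Since $\|\Gamma\|_{15/4}$ is bounded,
Lemma~\ref{L1} shows that $s_1[\Gamma]\to s_1[\Sigma]$. Theorem~\ref{T1} now
gives
\[
\pa_th=\cL h+Fs_1[\Sigma]+o(F),\qquad h(0)=0 .
\]
Taking the scalar product with $\varphi$, we find
\[
\lim_{F\to0}F^{-1}(h(t),\varphi)
=(s_1[\Sigma],\varphi)\,\frac{e^{\gamma_Et}-1}{\gamma_E}.
\]
Since $|(h,\varphi)|\le C\max|h|$, it follows that
\[
\liminf_{F\to0}F^{-1}\max|h(t)|
\ge C^{-1}E\,e^{-2/\sqrt E}\big(e^{2\gamma t/E}-1\big).
\]
For small $E$ the right hand side exceeds $e^{\gamma t/E}$.
\end{proof}

\end{document}
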